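# Sharp bounds and a diffusive light cone for coherence in energy transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether coherence in the initial excitation can help an aggregate deliver energy to a trap is a long-standing question. Liebert and Scholes recently bounded this effect by a resource impact functional and showed that quasi-local dynamics confines it to a linear light cone. Here we strengthen both results. For their dephasing model, with arbitrary site energies, we prove that the coherence light cone is diffusive. On a chain with couplings at most $J$ and dephasing rate $\gamma$, the influence of coherence prepared at distance $d$ from the trap is suppressed by $\exp[-d^2/(4\mathsf Dt+2d/3)]$, where $\mathsf D=2J^2/\gamma$. We determine the optimal exponent at every ratio $d/t$ and show that the homogeneous chain attains it. A diffusive cone also holds on general networks and for classical noise with finite memory. For every Hamiltonian, with trapping rates at most $\kappa$ and recombination rate $\Gamma$, the advantage of coherent over incoherent preparations is at most $\kappa/(\kappa+\Gamma+\gamma)$, and this constant is optimal. Finally, we refine the earlier advantage bound for arbitrary dynamics and prove, without a gap condition, that the most efficient preparation on a chain is exponentially localized.

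## I. Introduction

An excitation created in a light-harvesting antenna must cross many chromophores in a noisy environment before a reaction center captures it [1]. Beats in ultrafast spectra raised the possibility that coherence assists this process [2], although states prepared by laser pulses need not resemble those prepared by sunlight [3]. Model studies have since clarified how noise affects the yield [4,5], when kinetic networks approximate the quantum dynamics [6], and how bath-induced coherence modifies transfer rates [7].

Liebert and Scholes made the role of *initial* coherence precise through the resource impact functional [8,9]. For a chain with a terminal trap, they showed that it bounds the advantage of coherent over incoherent preparations. They also proved that the optimal preparation is localized if a gap condition holds, and that the functional obeys a linear light cone if the dynamics is quasi-local. To use these results, one must compute the functional and the gap for each aggregate. The constants of the light cone are assumed, and their estimation is left open in Ref. [9].

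General locality estimates supply constants of this kind, but they lead to linear cones [10–13], whereas dephasing should make transport diffusive [14]. The homogeneous dephasing chain without a trap is exactly solvable [15,16], and Burrell, Eisert and Osborne used its variance to obtain a square-root cone with power-law tails [17]. With disorder, diffusion has been proved at long times after averaging over a statistically homogeneous potential [18,19]. Diffusivities of dissipative spin systems have also been bounded [20]. We are not aware of a finite-time Gaussian bound that holds for each individual disordered aggregate.

Here we derive such a bound, with explicit constants that do not depend on the size of the aggregate or on its site energies. For chains, we prove a matching lower bound on the impact functional itself, so the exponent is exact. We also find the largest trapping advantage that coherence can provide under any Hamiltonian. For slow trapping it is of order $\kappa/\gamma$, while the bound of Ref. [9] can be of order $\sqrt{\kappa/\gamma}$.

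Section II introduces the functional and the model. Section III treats the trapping advantage, and Sec. IV treats the light cone and its consequences. All proofs are given in the appendices.

## II. Key concepts

### A. Resource impact functional

Let $V$ be a finite set of donor sites with a metric $d(n,m)$. The Hilbert space is spanned by the site states $|n\rangle$, a ground state $|g\rangle$ and a sink $|s\rangle$. We write $\mathcal G$ for complete dephasing in this basis and $P_S$ for the projector onto $S\subseteq V$. The operator and Frobenius norms are $\|\cdot\|_\infty$ and $\|\cdot\|_{\rm F}$.

For a dynamical map $\Lambda_t$ and a Hermitian readout $M$, the support-restricted impact functional is [9]

$$
\mathcal C_M^{(S)}(\Lambda_t):=\sup_{\rho=P_S\rho P_S}\big|\mathrm{Tr}[M\Lambda_t(\rho-\mathcal G(\rho))]\big|
=\big\|P_S(\mathrm{id}-\mathcal G)(\Lambda_t^\dagger(M))P_S\big\|_\infty, \tag{1}
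$$

where the supremum runs over density operators. For $M=|s\rangle\langle s|$ we denote it by $\mathcal C^{(S)}_{\rm trap}(t)$, and we drop the superscript when $S=V$.

Let $M_{\rm trap}(t)$ be the donor block of $\Lambda_t^\dagger(|s\rangle\langle s|)$, with diagonal part $D(t)$ and off-diagonal part $B(t)$. Then $0\le M_{\rm trap}\le 1$ and $\mathcal C_{\rm trap}=\|B\|_\infty$. The best yield, the best incoherent yield and the coherent advantage are

$$
\eta^{(\max)}=\lambda_{\max}(M_{\rm trap}),\qquad \eta^{(\rm incoh)}=\max_nD_{nn},\qquad \delta=\eta^{(\max)}-\eta^{(\rm incoh)}. \tag{2}
$$

Theorem 1 of Ref. [9] states that

$$
\delta(t)\le \mathcal C_{\rm trap}(t). \tag{3}
$$

Theorem 6 of Ref. [9] assumes quasi-locality with constants $v_{\rm QL}$ and $\mu$. For $M$ supported on $X$, it gives

$$
\mathcal C_M^{(S)}(\Lambda_t)\le C_{\rm LC}\|M\|_\infty\, e^{v_{\rm QL}t-\mu d(S,X)}. \tag{4}
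$$

### B. Donor network with trapping

The Hamiltonian $H$ is any Hermitian operator on the donor manifold. The jump operators are $\sqrt\Gamma\,|g\rangle\langle n|$ for recombination, $\sqrt{\kappa_n}\,|s\rangle\langle n|$ for trapping, and $\sqrt\gamma\,|n\rangle\langle n|$ for dephasing, with $\gamma>0$. We set

$$
K=\sum_n\kappa_n|n\rangle\langle n|,\qquad \kappa=\max_n\kappa_n,\qquad \kappa_{\rm tot}=\mathrm{Tr}\,K .
$$

On operators supported on the donor manifold, the Heisenberg generator is

$$
\mathcal L^\dagger(Y)=i[H,Y]-\tfrac12\{K,Y\}-\Gamma Y-\gamma\,(Y-\mathcal G(Y)). \tag{5}
$$

The trapping operator starts from $M_{\rm trap}(0)=0$ and satisfies

$$
\dot M_{\rm trap}=\mathcal L^\dagger(M_{\rm trap})+K=\Lambda_t^\dagger(K)\ge0. \tag{6}
$$

By a *chain* we mean the model of Ref. [9]. It has $V=\{1,\dots,N\}$, $d(n,m)=|n-m|$, arbitrary site energies, nearest-neighbour couplings $|H_{n,n+1}|\le J$, and $K=\kappa|N\rangle\langle N|$, with $J,\kappa>0$. The chain is *homogeneous* if all site energies vanish and all couplings equal $J$.

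## III. Coherent advantage in trapping

### A. Bounds for arbitrary dynamics and arbitrary Hamiltonians

We first refine Eq. (3) without any assumption on the dynamics.

**Theorem 1 (Refined advantage bound).** *Let $\Lambda_t$ be any dynamical map, and let $\Delta\ge0$ be the difference between the two largest diagonal entries of $D(t)$. Then*

$$
\delta(t)\le\sqrt{\mathcal C_{\rm trap}(t)^2+\Delta^2/4}-\Delta/2 . \tag{7}
$$

*Equality holds for two sites.*

Appendix A contains the proof. Equation (7) reduces to Eq. (3) when $\Delta=0$ and is strictly stronger whenever $\Delta$ and $\mathcal C_{\rm trap}$ are positive. The same functional form appears in the pairwise lower bound of Ref. [9] and in eigenvalue bounds for block off-diagonal perturbations [21].

For the model of Sec. II B, both $\delta$ and $\mathcal C_{\rm trap}$ can be bounded from the rates alone.

**Theorem 2 (Hamiltonian-independent limits).** *Let $R=\kappa+\Gamma+\gamma$. For every network and every $t\ge0$,*

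$$
\delta(t)\le\frac{\kappa}{R}\big(1-e^{-Rt}\big), \tag{8}
$$

$$
\mathcal C_{\rm trap}(t)\le\|B(t)\|_{\rm F}\le\frac12\sqrt{\frac{\kappa_{\rm tot}}{\gamma}} . \tag{9}
$$

*For all $\kappa,\Gamma,\gamma$ and $t$, the right-hand side of Eq. (8) equals the supremum of $\delta(t)$ over all networks.*

The proof is in Appendix B. As an example, take a single trap with $\kappa=1\,\mathrm{ps}^{-1}$ and $\gamma=100\,\mathrm{ps}^{-1}$. No choice of size, geometry or couplings then lets a coherent preparation beat the best incoherent one by a full percentage point.

### B. Donor-acceptor dimer

The networks that approach Eq. (8) have many traps. A dimer shows that the powers of $\kappa/\gamma$ in Theorem 2 are already optimal for one trap.

Take the homogeneous chain with $N=2$, $\Gamma=\kappa$ and $2J^2=\kappa\tilde\gamma$, where $\tilde\gamma=\gamma+3\kappa/2$. Substitution in Eq. (6) verifies the stationary solution

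$$
M_{\rm trap}(\infty)=\frac15\begin{pmatrix}1& iJ/\tilde\gamma\\ -iJ/\tilde\gamma&2\end{pmatrix}. \tag{10}
$$

For $\kappa\ll\gamma$ this gives $\mathcal C_{\rm trap}\simeq\sqrt{\kappa/(50\gamma)}$ and $\delta\simeq\kappa/(10\gamma)$. Hence Eq. (3) can overestimate the advantage by an arbitrarily large factor.

## IV. A diffusive coherence light cone

### A. Upper bounds from dephasing

For $\alpha\ge0$ define the weighted coupling strength

$$
w(\alpha):=\max_n\sum_{m}|H_{nm}|\sinh\frac{\alpha\, d(n,m)}2, \tag{11}
$$

which does not involve the site energies. We use the rate

$$
\omega(\alpha):=\begin{cases}\sqrt{\gamma^2+16J^2\sinh^2(\alpha/2)}-\gamma&\text{for a chain},\\[2pt] 4w(\alpha)^2/\gamma&\text{for any other network}.\end{cases} \tag{12}
$$

With $[x]_+=\max(x,0)$, the associated exponent is

$$
\Phi(d,t):=\sup_{\alpha\ge0}\big\{\alpha d-[\omega(\alpha)-\Gamma]_+\,t\big\}. \tag{13}
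$$

**Theorem 3 (Diffusive coherence light cone).** *Let $S,X\subseteq V$, $d=d(S,X)$ and $t\ge0$.*

*(i) For every readout $M$ supported on $X$ and every $\alpha\ge0$,*

$$
\mathcal C_M^{(S)}(\Lambda_t)\le\|M\|_{\rm F}\,e^{[\omega(\alpha)-\Gamma]t-\alpha d}. \tag{14}
$$

*(ii) If $X$ is the set of trap sites, then*

$$
\mathcal C^{(S)}_{\rm trap}(t)\le\sqrt{\frac{\kappa_{\rm tot}(1+\Gamma t)}{\gamma}}\;e^{-\Phi(d,t)}. \tag{15}
$$

*(iii) If $X$ is the set of trap sites and $0<\omega(\alpha)<\Gamma$, then, uniformly in $t$,*

$$
\mathcal C^{(S)}_{\rm trap}(t)\le\frac12\sqrt{\frac{\kappa_{\rm tot}}{\gamma\,[1-\omega(\alpha)/\Gamma]}}\;e^{-\alpha d}. \tag{16}
$$

*For a chain and $t>0$, with $\mathsf D=2J^2/\gamma$, one has*

$$
\Phi(d,t)\ge\frac{d^2}{4\mathsf Dt+2d/3}. \tag{17}
$$

We prove Theorem 3 in Appendix C. The exponential weights used there go back to Combes and Thomas and to Davies [22,23], and a related deformation of Lindblad generators gives linear cones in Ref. [13]. The additional observation is that, in the Frobenius norm, the weight acts on populations only through coherences. Since dephasing damps these, the growth rate is quadratic in $\alpha$ for every $\gamma>0$.

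Equation (4) ceases to be informative after a time proportional to $d$. Equations (15) and (17) suppress the influence of coherence until a time of order $d^2/\mathsf D$. On a general network, convexity gives $w(\alpha)\le\alpha w(1)$ for $\alpha\le1$, so that

$$
\Phi(d,t)\ge\min\Big\{\frac{\gamma d^2}{16w(1)^2t},\ \frac d2\Big\},
$$

and the cone is again diffusive. For general readouts, the prefactor $\|M\|_{\rm F}$ exceeds $\|M\|_\infty$ by at most $\sqrt{|X|}$.

Part (iii) gives coherence a finite range at all times, including the limit that defines the efficiency. On a chain, it allows every

$$
0<\alpha<\alpha_\Gamma:=2\,\mathrm{arsinh}\frac{\sqrt{\Gamma(\Gamma+2\gamma)}}{4J}.
$$

For small $\Gamma$, the range $1/\alpha_\Gamma$ is asymptotic to the diffusion length $\sqrt{\mathsf D/\Gamma}$.

### B. Optimality of the exponent

The chain rate in Eq. (12) is the diffusive eigenvalue of the homogeneous chain [15], continued to imaginary wave number. This suggests that $\Phi$ describes how populations spread. Sensitivity to coherence could nevertheless decay faster, and the trap could alter the exponent. The next result excludes both possibilities.

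**Theorem 4 (Exact exponent).** *Fix $J,\gamma,\kappa,\tau>0$ and $\Gamma\ge0$. For homogeneous chains of any lengths $N\ge2d$, with $S=\{1,\dots,N-d\}$,*

$$
\lim_{d\to\infty}\frac{-\ln\mathcal C^{(S)}_{\rm trap}(\tau d)}{\Phi(d,\tau d)}=1 . \tag{18}
$$

The proof is in Appendix D. Thus $\Phi$ cannot be improved at any ratio $d/t$ or any dephasing strength. At the level of this exponent, no energy landscape lets remote coherence reach the trap better than the flat one.

### C. Optimal initial state

The localization theorem of Ref. [9] requires $\mathcal C_{\rm trap}<\Delta$, and it controls only the total weight outside one site. The weighted estimates give a spatial profile without that condition.

**Corollary 5 (Exponential localization without a gap).** *Consider a chain with $\Gamma>0$, and let $0<\alpha<\alpha_\Gamma$. Every normalized state $\sum_n\psi_n|n\rangle$ that maximizes the yield at $t=\infty$ satisfies*

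$$
\sum_{n=1}^Ne^{\alpha(N-n)}|\psi_n|^2\le L_\alpha:=\frac{\Gamma}{[\Gamma-\omega(\alpha)]\sqrt{1-e^{-2\alpha}}}. \tag{19}
$$

*Its $\ell^1$-coherence $(\sum_n|\psi_n|)^2-1$ is at most $L_\alpha/(1-e^{-\alpha})-1$.*

The proof is in Appendix E. Both bounds are independent of $N$, $\kappa$ and the site energies.

### D. Noise with finite memory

The diffusive cone does not require Markovian reduced dynamics. We now remove the dephasing jumps and add $\xi(t)=\sum_n\xi_n(t)|n\rangle\langle n|$ to $H$. The $\xi_n$ are independent, centered, stationary Ornstein–Uhlenbeck processes with covariance $\Sigma^2e^{-|t|/\tau_c}$, where $\Sigma,\tau_c>0$. The map $\Lambda_t$ is the noise average. This is the classical-noise limit of a Drude–Lorentz bath [24,25].

**Theorem 6 (Diffusive cone with bath memory).** *Let $h\ge\max(\|H\|_\infty,\kappa)$. There is a constant $A$, depending only on $h$, $\Sigma$ and $\tau_c$, with the following property. For every readout $M$ supported on $X\subseteq V$, every $\alpha\ge0$ with $w(\alpha)\le h$, and every $t\ge0$,*

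$$
\mathcal C_M^{(S)}(\Lambda_t)\le2\|M\|_{\rm F}\,e^{[Aw(\alpha)^2-\Gamma]t-\alpha d(S,X)}. \tag{20}
$$

*If $X$ is the set of trap sites, then $\mathcal C^{(S)}_{\rm trap}(t)\le2\kappa_{\rm tot}\,t\,e^{Aw(\alpha)^2t-\alpha d(S,X)}$.*

The growth rate is again quadratic in $\alpha$, so optimizing over $\alpha$ gives a Gaussian cone. Colored noise does not damp coherences directly. The proof in Appendix F recovers the damping through a modified norm, following the idea of hypocoercivity [26]. We do not claim an optimal value of $A$.

## V. Conclusions and outlook

Under local dephasing, the influence of initial coherence on trapping spreads at most diffusively, whatever the site energies. Theorems 3 and 4 replace the conditional linear cone of Ref. [9] by an explicit cone whose exponent is optimal for chains. Theorem 2 determines the largest coherent advantage over all networks, and Corollary 5 confines the most efficient preparation to a neighbourhood of the trap whose size does not grow with the chain.

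Theorem 1 holds for any dynamics. The other results concern classical noise, which corresponds to a bath at infinite temperature. At finite temperature an energy funnel produces a drift, so we do not expect a diffusive cone that is uniform in the site energies. Finding the correct replacement is a natural next step. The optimal constant in Eq. (8) for a single trap also remains open.

## Appendix A: Proof of Theorem 1

Let $c=\|B\|_\infty$, and let $k$ be a site at which $D_{nn}$ is largest. Then $D\le\eta^{(\rm incoh)}-\Delta+\Delta|k\rangle\langle k|$. If $c=0$ or $\Delta=0$, the claim follows from $B\le c$.

Otherwise set $z=\Delta/2+\sqrt{c^2+\Delta^2/4}$, so that $z>c$ and $z^2-c^2=z\Delta$. The spectral theorem gives

$$
(z-B)^{-1}=\frac{z+B}{z^2-B^2}\le\frac{z+B}{z\Delta}.
$$

Since $B_{kk}=0$, it follows that $\Delta\langle k|(z-B)^{-1}|k\rangle\le1$. This is equivalent to $\Delta|k\rangle\langle k|\le z-B$. Therefore $D+B\le\eta^{(\rm incoh)}-\Delta+z$, which is Eq. (7). For two sites, diagonalizing the $2\times2$ matrix gives equality. ∎

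## Appendix B: Proof of Theorem 2

From here on we abbreviate $T=M_{\rm trap}$.

*Upper bounds.* The functions $\lambda=\eta^{(\max)}$ and $\eta^{(\rm incoh)}$ are Lipschitz and nondecreasing by Eq. (6). Let $t>0$ be a point where both are differentiable, and let $\psi$ be a normalized top eigenvector of $T(t)$.

The function $\lambda(t')-\langle\psi|T(t')|\psi\rangle$ is nonnegative and vanishes at $t'=t$. Hence $\dot\lambda=\langle\psi|\dot T|\psi\rangle$. The commutator $[H,T]$ has zero expectation in an eigenvector of $T$, so

$$
\dot\lambda=(1-\lambda)\langle\psi|K|\psi\rangle-\Gamma\lambda-\gamma\big(\lambda-\langle\psi|D|\psi\rangle\big)\le\kappa-(\kappa+\Gamma)\lambda-\gamma\delta .
$$

Since $\lambda\ge\delta$ and $\dot\delta\le\dot\lambda$, we have $\dot\delta\le\kappa-R\delta$ almost everywhere. Integrating from $\delta(0)=0$ proves Eq. (8).

Both $T$ and $\dot T$ are positive semidefinite. Thus

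$$
0\le\mathrm{Tr}[T\dot T]=\mathrm{Tr}[K(T-T^2)]-\Gamma\|T\|_{\rm F}^2-\gamma\|B\|_{\rm F}^2 ,
$$

and Eq. (9) follows from $T-T^2\le1/4$.

*Sharpness.* Take $n^2$ sites, of which $n$ are traps with rate $\kappa$. Write $K=\kappa P$, and let $\psi$ be the uniform superposition of the traps.

The space $\psi^\perp$ has dimension $n^2-1$ and is invariant under $P$, which has trace $n-1$ there. The discrete Fourier transform of an eigenbasis of $P$ in $\psi^\perp$ is therefore an orthonormal basis $\phi_1,\dots,\phi_{n^2-1}$ with $\|P\phi_j\|^2=1/(n+1)$. Set $H=g\sum_jj\,|\phi_j\rangle\langle\phi_j|$ with $g>0$.

Because $H\psi=0$ and $K\psi=\kappa\psi$, the function $a=\langle\psi|T|\psi\rangle$ obeys $\dot a\ge\kappa-Ra$. Hence $\eta^{(\max)}(t)\ge(\kappa/R)(1-e^{-Rt})$. It remains to make $\eta^{(\rm incoh)}$ small.

Every term of Eq. (6) other than $i[H,T]$ is bounded uniformly in $g$ and $t$, so the commutator is bounded as well. At fixed $n$, the off-diagonal entries of $T$ in the basis $\{\psi,\phi_j\}$ are thus $O(1/g)$. Consequently,

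$$
\eta^{(\rm incoh)}\le\frac1n+\max_j\langle\phi_j|T|\phi_j\rangle+O(1/g).
$$

Equation (6) and $\|K\phi_j\|\le\kappa/\sqrt n$ also give

$$
\frac{d}{dt}\langle\phi_j|T|\phi_j\rangle\le\frac{2\kappa}{\sqrt n}+\gamma\,\eta^{(\rm incoh)}.
$$

By Grönwall's inequality,

$$
\limsup_{g\to\infty}\eta^{(\rm incoh)}(t)\le\Big(\frac1n+\frac{2\kappa t}{\sqrt n}\Big)e^{\gamma t},
$$

which tends to zero as $n\to\infty$. ∎

## Appendix C: Proof of Theorem 3

Let $f:V\to\mathbb R$ satisfy $|f_n-f_m|\le\alpha\,d(n,m)$, and put $F=\sum_ne^{f_n/2}|n\rangle\langle n|$. Define the Hermitian matrices

$$
(H_f)_{nm}=H_{nm}\cosh\frac{f_n-f_m}2,\qquad W_{nm}=iH_{nm}\sinh\frac{f_n-f_m}2 .
$$

The matrix $W$ has zero diagonal, and its row sums give $\|W\|_\infty\le w(\alpha)$. For a matrix $Z$ we write $Z_{\rm d}=\mathcal G(Z)$ and $Z_{\rm o}=Z-Z_{\rm d}$.

We have $FHF^{-1}=H_f-iW$ and $F^{-1}HF=H_f+iW$. For $Z=FYF$, Eq. (5) therefore becomes

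$$
F\mathcal L^\dagger(Y)F=i[H_f,Z]+\{W,Z\}-\tfrac12\{K,Z\}-\Gamma Z-\gamma Z_{\rm o}. \tag{C1}
$$

**Lemma 7 (Weighted estimate).** *For Hermitian $Z$ and $0<\theta\le1$,*

$$
2\,\mathrm{Tr}[WZ^2]\le\frac{\omega(\alpha)}\theta\|Z\|_{\rm F}^2+\theta\gamma\|Z_{\rm o}\|_{\rm F}^2 .
$$

*Proof.* Since $\mathrm{Tr}[WZ_{\rm d}^2]=0$,

$$
2\,\mathrm{Tr}[WZ^2]=\mathrm{Tr}\big[(Z-Z_{\rm d})\{W,Z+Z_{\rm d}\}\big]\le4w(\alpha)\|Z\|_{\rm F}\|Z-Z_{\rm d}\|_{\rm F}. \tag{C2}
$$

The inequality of arithmetic and geometric means gives the claim with $\omega=4w^2/\gamma$.

For a chain we may assume $\alpha>0$. Set $\sigma=J\sinh(\alpha/2)$ and $z_k^2=\sum_n|Z_{n,n+k}|^2$ for $k\in\mathbb Z$. Then $|W_{n,n+1}|\le\sigma$, $z_{-k}=z_k$ and $\|Z_{\rm o}\|_{\rm F}^2=2\sum_{k\ge1}z_k^2$. For any $q>0$, the Cauchy–Schwarz inequality along each diagonal gives

$$
\begin{aligned}
2\,\mathrm{Tr}[WZ^2]&\le4\sigma\sum_{n,m}|Z_{n+1,m}||Z_{n,m}|\le8\sigma\sum_{k\ge0}z_kz_{k+1}\\
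&\le4\sigma\sum_{k\ge0}\big(qz_k^2+q^{-1}z_{k+1}^2\big)=4\sigma q\|Z\|_{\rm F}^2+2\sigma(q^{-1}-q)\|Z_{\rm o}\|_{\rm F}^2 .
\end{aligned}
$$

Choose $4\sigma q=\omega/\theta$. Since $16\sigma^2=\omega^2+2\gamma\omega$ and $\theta\le1$,

$$
2\sigma(q^{-1}-q)=\frac{16\sigma^2-\omega^2/\theta^2}{2\omega/\theta}\le\theta\gamma .
$$

This proves the lemma. ∎

Now take $f_n=\alpha\min\{d(n,X),d\}$. It vanishes on $X$ and equals $\alpha d$ on $S$, so

$$
\|P_SY_{\rm o}P_S\|_\infty\le e^{-\alpha d}\|Z_{\rm o}\|_{\rm F}. \tag{C3}
$$

*Part (i).* Let $Z=F\Lambda_t^\dagger(M)F$, so that $Z(0)=M$. Multiply Eq. (C1) by $Z$ and take the trace. The commutator drops out and the term containing $K$ is nonpositive. Lemma 7 with $\theta=1$ gives

$$
\frac12\frac d{dt}\|Z\|_{\rm F}^2\le(\omega-\Gamma)\|Z\|_{\rm F}^2 .
$$

Grönwall's inequality and Eq. (C3) prove Eq. (14).

*Part (ii).* Let $Z=FTF$, and note that $FKF=K$. By Eq. (6), both $Z$ and $\dot Z$ are positive semidefinite, so $\mathrm{Tr}[Z\dot Z]\ge0$. Lemma 7 then gives

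$$
0\le\frac12\frac d{dt}\|Z\|_{\rm F}^2\le\Big(\frac\omega\theta-\Gamma\Big)\|Z\|_{\rm F}^2-(1-\theta)\gamma\|Z_{\rm o}\|_{\rm F}^2+\mathrm{Tr}[K(Z-Z^2)]. \tag{C4}
$$

The last term is at most $\kappa_{\rm tot}/4$. Put $a=[\omega-\Gamma]_+$. Taking $\theta=1$ and integrating yields

$$
\|Z(t)\|_{\rm F}^2\le\frac{\kappa_{\rm tot}}2\int_0^te^{2ar}dr .
$$

Taking $\theta=1/2$ and using the nonnegativity in Eq. (C4) yields

$$
\gamma\|Z_{\rm o}\|_{\rm F}^2\le2(2a+\Gamma)\|Z\|_{\rm F}^2+\frac{\kappa_{\rm tot}}2\le\kappa_{\rm tot}\Big(e^{2at}-\frac12+\Gamma t\,e^{2at}\Big).
$$

Equation (15) follows from Eq. (C3) after optimizing over $\alpha$.

*Part (iii).* The choice $\theta=\omega/\Gamma$ in Eq. (C4) gives $(1-\omega/\Gamma)\gamma\|Z_{\rm o}\|_{\rm F}^2\le\kappa_{\rm tot}/4$. Together with Eq. (C3), this proves Eq. (16).

*Gaussian form.* For a chain and $0\le\alpha<3$,

$$
\omega(\alpha)\le\frac{8J^2}{\gamma}\sinh^2\frac\alpha2=2\mathsf D(\cosh\alpha-1)\le\frac{\mathsf D\alpha^2}{1-\alpha/3}.
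$$

The last step compares power series. Inserting $\alpha=d/(2\mathsf Dt+d/3)$ in Eq. (13) gives Eq. (17). ∎

## Appendix D: Proof of Theorem 4

The derivative $\omega'$ is an increasing bijection of $[0,\infty)$. Hence $\Phi(d,\tau d)=d\,\Phi(1,\tau)$ with $0<\Phi(1,\tau)<\infty$. In view of Eq. (15), it suffices to prove

$$
\mathcal C^{(S)}_{\rm trap}(\tau d)\ge e^{-d\,\Phi(1,\tau)-o(d)}. \tag{D1}
$$

*Step 1: Reduction to populations.* Label the sites by their distance $x$ from the trap site. Let $p_t(x)$ be the population of the trap site at time $t$, for the initial state $|x\rangle$ and $\Gamma=0$. Equation (6) gives $\dot T_{xx}=\kappa e^{-\Gamma t}p_t(x)$. For $x\ne0$ it also gives $\dot T_{xx}+\Gamma T_{xx}=i[H,B]_{xx}$.

For $x=d+1$, the sites $x$ and $x\pm1$ lie in $S$, so $|B_{x,x\pm1}|\le\mathcal C^{(S)}_{\rm trap}$. Therefore

$$
4J\,\mathcal C^{(S)}_{\rm trap}(t)\ge\kappa e^{-\Gamma t}p_t(x)+\kappa\Gamma\int_0^te^{-\Gamma r}p_r(x)\,dr. \tag{D2}
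$$

Steps 2–4 show that, for every $\beta>0$ and along any sequence with $x=d+1\to\infty$ and $t/x\to1/\omega'(\beta)$,

$$
p_t(x)\ge e^{-\beta x+\omega(\beta)t-o(x)}. \tag{D3}
$$

To see that this suffices, let $\beta$ solve $\omega'(\beta)=1/\tau$.

If $\omega(\beta)\ge\Gamma$, the first term of Eq. (D2) proves Eq. (D1), because $\beta-[\omega(\beta)-\Gamma]\tau\le\Phi(1,\tau)$.

If $\omega(\beta)<\Gamma$, then $\alpha_\Gamma>\beta$, and $r_*=x/\omega'(\alpha_\Gamma)$ is smaller than $\tau d-1$ for large $d$. Apply Eq. (D3) with $\alpha_\Gamma$ in place of $\beta$. The bound is uniform on $[r_*,r_*+1]$ because it holds along every sequence. The integral in Eq. (D2) is then at least $e^{-\alpha_\Gamma d-o(d)}$. Since $\alpha_\Gamma\le\Phi(1,\tau)$, Eq. (D1) follows again.

*Step 2: Free flights and a crude bound.* Put $u_r(x,y)=|\langle y|e^{-iHr-Kr/2}|x\rangle|^2$. Duhamel's formula with respect to $\gamma\mathcal G$ reads

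$$
p_t(x)=e^{-\gamma t}u_t(x,0)+\int_0^t\gamma e^{-\gamma r}\sum_yu_r(x,y)\,p_{t-r}(y)\,dr. \tag{D4}
$$

Iteration expresses $p_t$ as a sum over sequences of free flights separated by dephasing events. All terms are nonnegative.

We claim that for each $c_0>0$ there is a constant $C>0$, independent of $N$, such that

$$
p_t(y)\ge e^{-Ct}\qquad\text{whenever }t\ge1\text{ and }y\le c_0t. \tag{D5}
$$

The norms of $H$ and $K$ are bounded independently of $N$. By Taylor expansion there is thus an $h_0\le\min(1,1/c_0)$ such that $u_r(y,y)$ and $u_r(y,y-1)$ are at least $J^2r^2/2$ for $r\le2h_0$.

Let $m=\lceil t/h_0\rceil\ge y$ and $h=t/m\in[h_0/2,h_0]$. Keep only the terms with $m-1$ events, the $j$th within $h/4$ of time $jh$, along one fixed path from $y$ to $0$ with steps $0$ or $-1$. Each flight lasts between $h/2$ and $3h/2$. Hence

$$
p_t(y)\ge e^{-\gamma t}(\gamma h/2)^{m-1}(J^2h^2/8)^m .
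$$

Since $m\le2t/h_0$, this proves Eq. (D5).

*Step 3: Tilted flights.* We use Cramér's change of measure [27]. On the infinite chain without a trap, a flight of duration $r$ moves $k$ sites with probability $v_r(k)=\mathsf J_k(2Jr)^2$, where $\mathsf J_k$ is a Bessel function. The Bessel generating function and Parseval's identity give

$$
\sum_{k\in\mathbb Z}e^{\beta k}v_r(k)=\int_{-\pi}^\pi\frac{dq}{2\pi}\,e^{4\sigma r\cos q},\qquad\sigma=J\sinh\frac\beta2 .
$$

The measure $\nu(dr,k)=\gamma e^{-[\gamma+\omega(\beta)]r+\beta k}v_r(k)\,dr$ therefore has total mass

$$
\frac{\gamma}{\sqrt{[\gamma+\omega(\beta)]^2-16\sigma^2}}=1 .
$$

It has exponential moments because $\gamma+\omega(\beta)>4\sigma$. Differentiating its mass with respect to $\beta$ shows that its means satisfy $\bar k=\omega'(\beta)\,\bar r>0$.

*Step 4: Proof of Eq. (D3).* Fix $0<\epsilon<1/4$. Choose a compact set $E\subset\{(r,k):v_r(k)>0\}$ such that $\nu(E)\ge1-\epsilon$ and the means of $\nu(\cdot|E)$ are within relative error $\epsilon/4$ of $\bar r$ and $\bar k$.

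Draw $n=\lfloor(1-2\epsilon)x/\bar k\rfloor$ independent flights $(r_i,k_i)$ from $\nu(\cdot|E)$. By the strong law of large numbers, the following event has probability at least $1/2$ for large $x$:

$$
\max_{j\le n}\Big|\sum_{i\le j}k_i-j\bar k\Big|\le\frac{\epsilon x}2,\qquad\Big|\sum_{i\le n}r_i-n\bar r\Big|\le\frac{\epsilon t}2 .
$$

On this event, and for large $x$:

- all positions $x_j=x-\sum_{i\le j}k_i$ lie in $[\epsilon x,(1+\epsilon)x]$;
- the final position satisfies $x_n\le3\epsilon x$;
- the remaining time $t'=t-\sum_ir_i$ lies in $[\epsilon t,3\epsilon t]$.

Since $N\ge2d$, the distance of these positions from both ends of the chain diverges. The power series of the finite and infinite propagators agree up to an order equal to that distance. Thus $u_r(x_j,x_j-k)\ge(1-\epsilon)v_r(k)$ on $E$ for large $x$.

Equation (D5) applies to $p_{t'}(x_n)$ with $c_0=4\omega'(\beta)$, so its constant $C$ does not depend on $\epsilon$. Iterate Eq. (D4) $n$ times, keep only the event above, and use $\gamma e^{-\gamma r}v_r(k)\,dr=e^{\omega(\beta)r-\beta k}\nu(dr,k)$. The result is

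$$
p_t(x)\ge\tfrac12(1-\epsilon)^{2n}\exp\big[-\beta x+\omega(\beta)(1-3\epsilon)t-3C\epsilon t\big].
$$

Letting $x\to\infty$ and then $\epsilon\to0$ proves Eq. (D3). ∎

## Appendix E: Proof of Corollary 5

Take $f_n=\alpha(N-n)$, $T=M_{\rm trap}(\infty)$, $Z=FTF$ and $m=T_{NN}=Z_{NN}$. Equation (C4) with $\theta=1$, together with $(Z^2)_{NN}\ge m^2$, gives

$$
(\Gamma-\omega)\|Z\|_{\rm F}^2\le\kappa m(1-m).
$$

The trace of the stationary equation $\mathcal L^\dagger(T)+K=0$ gives

$$
\kappa(1-m)=\Gamma\,\mathrm{Tr}\,T=\Gamma\sum_ne^{-f_n}Z_{nn}\le\frac{\Gamma\|Z\|_{\rm F}}{\sqrt{1-e^{-2\alpha}}}.
$$

Combining the two inequalities yields $\|Z\|_{\rm F}\le mL_\alpha$.

A maximizer $\psi$ is an eigenvector of $T$ with eigenvalue $\lambda=\eta^{(\max)}\ge m$, and $\lambda>0$. From $T\ge\lambda|\psi\rangle\langle\psi|$ we obtain $\lambda\|F\psi\|^2\le\|Z\|_{\rm F}\le\lambda L_\alpha$, which is Eq. (19). Finally, the Cauchy–Schwarz inequality gives $(\sum_n|\psi_n|)^2\le L_\alpha\sum_{j\ge0}e^{-\alpha j}$. ∎

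## Appendix F: Proof of Theorem 6

Recombination multiplies $\Lambda_t^\dagger(M)$ by $e^{-\Gamma t}$, so we prove Eq. (20) for $\Gamma=0$. We use the weight $f$ of Eq. (C3) and write $w=w(\alpha)$. Since $\cosh x-1\le\sinh|x|$, we have $\|H_f\|_\infty\le\|H\|_\infty+w\le2h$. All constants below depend only on $h$, $\Sigma$ and $\tau_c$.

Consider Hermitian-matrix-valued functions of the noise configuration $\xi$, with inner product $\langle Y,Z\rangle=\mathbb E\,\mathrm{Tr}[YZ]$ in the stationary Gaussian measure. Let $Y(t,\xi)$ be the evolved readout, averaged over noise paths that start at $\xi$, and set $Z=FYF$. Then $\mathbb EZ=F\Lambda_t^\dagger(M)F$. The stochastic Liouville equation [24,25,28], conjugated by $F$, reads

$$
\dot Z=i[H_f+\xi,Z]+\{W,Z\}-\tfrac12\{K,Z\}-\tau_c^{-1}\mathcal NZ,\qquad Z(0)=M. \tag{F1}
$$

Here $\mathcal N$ is self-adjoint and has eigenvalue $j$ on Hermite polynomials of degree $j$. On a finite network, multiplication by $\xi$ is infinitesimally $\mathcal N$-bounded. Hence $Z(t)$ stays in the domain of $\mathcal N$ and is continuously differentiable.

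Decompose $Z=Z_{\rm d}+Z_{\rm o}+Z'$ orthogonally, where $Z_{\rm d}$ and $Z_{\rm o}$ now denote the diagonal and off-diagonal parts of $\mathbb EZ$. Define

$$
G=i[H_f,Z_{\rm d}],\qquad Q=i[\xi,Z_{\rm o}],
$$

$$
x=\|Z'\|,\quad y=\|Z_{\rm o}\|,\quad g=\|G\|,\quad l=\big(\mathrm{Tr}[KZ_{\rm d}^2]\big)^{1/2},\quad b=w\|Z\|.
$$

We need three differential inequalities.

*The norm.* We have $\langle Z,\mathcal NZ\rangle\ge x^2$ and $\mathbb E\,\mathrm{Tr}[KZ^2]\ge l^2$. The argument for Eq. (C2) also applies in the present inner product. Thus

$$
\frac12\frac d{dt}\|Z\|^2\le-\frac{x^2}{\tau_c}-l^2+4b(x+y). \tag{F2}
$$

*The first cross term.* Entrywise Cauchy–Schwarz gives $\|\mathbb E[\xi,Z']\|\le\sqrt2\,\Sigma x$. Moreover, $\|KZ_{\rm d}\|\le\sqrt h\,l$, and both $G$ and $[\xi,Z']$ have zero diagonal. The mean of Eq. (F1) therefore gives, in norm,

$$
\dot Z_{\rm d}=O(y+l+b),\qquad\dot Z_{\rm o}=G+O(x+y+b).
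$$

By Young's inequality,

$$
\frac d{dt}\langle G,Z_{\rm o}\rangle\ge\frac{g^2}2-C(x^2+y^2+l^2+b^2). \tag{F3}
$$

*The second cross term.* Gaussian moments give $\|Q\|^2=2\Sigma^2y^2$ and $\|[\xi,Q]\|^2=12\Sigma^4y^2$. In addition, $\mathbb EQ=0$ and $\mathcal NQ=Q$. It follows that

$$
\langle Q,i[\xi,Z]\rangle=\|Q\|^2-\langle i[\xi,Q],Z'\rangle=2\Sigma^2y^2+O(xy).
$$

Every other term of Eq. (F1) pairs with $Q$ only through $Z'$ and contributes $O(xy)$. Also, $\|\dot Q\|=\sqrt2\,\Sigma\|\dot Z_{\rm o}\|=O(g+x+y+b)$. Enlarging $C$ if necessary, we obtain

$$
\frac d{dt}\langle Q,Z'\rangle\ge\Sigma^2y^2-C(x^2+xg+b^2). \tag{F4}
$$

*The modified norm.* Set

$$
\mathcal E=\tfrac12\|Z\|^2-\epsilon^2\langle Q,Z'\rangle-\epsilon^3\langle G,Z_{\rm o}\rangle .
$$

Both cross terms are $O(\|Z\|^2)$, so $\frac14\|Z\|^2\le\mathcal E\le\|Z\|^2$ for small $\epsilon>0$. Combine Eqs. (F2)–(F4) and use $C\epsilon^2xg\le\frac12\epsilon^3g^2+\frac12C^2\epsilon x^2$. For $\epsilon$ small enough, depending only on $h$, $\Sigma$ and $\tau_c$,

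$$
\dot{\mathcal E}\le-\frac{x^2}{2\tau_c}-\frac{\epsilon^2\Sigma^2}2y^2+4b(x+y)+2Cb^2\le C'b^2\le4C'w^2\,\mathcal E .
$$

The second inequality follows by completing the squares in $x$ and $y$. Hence $\|Z(t)\|\le2\|M\|_{\rm F}\,e^{2C'w^2t}$, and Eq. (C3) proves Eq. (20) with $A=2C'$.

The bound for the sink follows by integrating Eq. (20), since $M_{\rm trap}(t)=\int_0^t\Lambda_r^\dagger(K)\,dr$ and $\|K\|_{\rm F}\le\kappa_{\rm tot}$. ∎
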